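\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ak}{\mathcal A}
\newcommand{\Ck}{\mathcal C}
\newcommand{\Fk}{\mathcal F}
\newcommand{\Sk}{\mathcal S}
\newcommand{\ex}{\mathbf e}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Polynomial weak mixing for random $S$-adic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the subshift generated by an i.i.d.\ sequence of substitutions is weakly mixing at a polynomial rate. The substitution matrices are assumed to be nonsingular, to have a positive product, and to act irreducibly together with their exterior squares. They need not be unimodular, and no combinatorial condition is imposed. Almost surely, polynomial weak mixing, H\"older continuity of the spectral measures, and a uniform power saving in twisted Birkhoff sums are all equivalent to the following: the second Lyapunov exponent is positive, and at every level the lengths of the substituted letters have no common divisor. The main step is an Erd\H{o}s--Kahane argument for random non-invertible endomorphisms of the torus.
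\end{abstract}

\maketitle

\section{Introduction}

An $S$-adic subshift is obtained by composing an infinite sequence of substitutions. Such subshifts code interval exchanges, interval translation maps and toral translations, and in these applications the sequence is usually random; see \cite{BD} for background. When the second Lyapunov exponent $\lam_2$ of the substitution matrices is negative, one looks for discrete spectrum \cite{BST}. When it is positive, one expects weak mixing. The problem considered here is to decide which random $S$-adic subshifts are weakly mixing at a polynomial rate.

For suspension flows with a Lebesgue-typical roof function, power bounds were obtained by Bufetov and Solomyak \cite{BS14,BS21}; see also Forni \cite{Forni} for translation flows and Trevi\~no \cite{Tre} for tilings. These proofs discard a set of roof functions, so they do not apply to the subshift itself, whose roof is constant. Logarithmic bounds for subshifts generated by one substitution are proved in \cite{BMS}.

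The closest earlier work is that of Avila, Forni and Safaee \cite{AFS}. They made the method of Avila and Forni \cite{AF} quantitative and showed that a typical interval exchange is polynomially weakly mixing unless it is of rotation class. Their parameter exclusion \cite[Section 3]{AFS} is stated for general cocycles with values in $SL(d,\Z)$. Later work on random $S$-adic subshifts also assumes that the determinants are $\pm1$: this is the case for the paper of Solomyak \cite{Sol}, with its appendix by Hubert and Matheus, and for the weak mixing criterion of Artigiani, Avila, Ferenczi, Hubert and Skripchenko \cite{AAFHS}. This assumption excludes most substitutions. On two letters it even forces $\lam_2<0$. To our knowledge, the problem has remained open for all other determinants.

Our main result, Theorem~\ref{th-main}, solves it for i.i.d.\ sequences from a finite set of substitutions with nonzero determinants, under primitivity and irreducibility assumptions on the matrices. Almost surely, the subshift is polynomially weakly mixing if and only if $\lam_2>0$ and the lengths of the substituted letters have greatest common divisor $1$ at every level. In that case twisted Birkhoff sums have a power saving that is uniform in the point and in the frequency. A second result, Theorem~\ref{th-rat}, allows common divisors and gives the same saving away from the rational eigenvalues that they create. For matrices in $SL(d,\Z)$, the Diophantine estimate behind the sufficiency part is essentially that of \cite{AFS}. What is new is the non-unimodular case, the necessity part in this generality, and the absence of any hypothesis such as properness or strong coincidence.

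Here is why the determinant matters. A frequency $\om$ determines an orbit of the matrix products on the torus, and one has to show that, for all $\om$ at once, this orbit spends a positive proportion of its time away from $0$. Under automorphisms, an orbit that comes very close to $0$ was already close to $0$ one step earlier. This gives the lower bound on the distance at re-entry that is used in \cite{AF,AFS}. An endomorphism sends some nonzero torsion points to $0$. An orbit can therefore land arbitrarily close to $0$ in one step and then stay nearby for an arbitrarily long time.

We follow such an orbit backwards from the landing. It shadows an exact rational trajectory of an affine random walk, and that trajectory hits $0$. A spectral gap on $\ell^2(\R^d\setminus\{0\})$ makes this exponentially unlikely, whatever the translations in the walk are, provided that few of them are nonzero. Because the bound is uniform, it can be summed over all sparse sequences of translations, in the manner of Erd\H{o}s \cite{Erd} and Kahane \cite{Kah}.

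Section 2 contains the definitions, the two theorems and an example. Section 3 collects the estimates on random matrices. In Section 4 twisted sums are bounded by means of the matrix Riesz products of \cite{BS14,BS21}. Section 5 contains the Diophantine result, Proposition~\ref{prop-key}, and the proof of the upper bounds. Necessity is proved in Section 6. Some standard facts about spectral measures are recalled in the Appendix.

\section{Random $S$-adic systems and their spectral measures}

\subsection{Substitutions}
Let $\Ak=\{1,\dots,d\}$ with $d\ge2$. The \emph{population vector} $p(u)\in\Z^d$ of a word $u$ counts the occurrences of each letter in $u$. For a substitution $\zeta$ on $\Ak$, let $A_\zeta$ be the matrix whose $b$-th row is $p(\zeta(b))$. Fix a finite set $\Sk$ of substitutions such that:
\begin{itemize}
\item[\bf(A1)] $\det A_\zeta\ne0$ for all $\zeta\in\Sk$, and some product of the matrices $A_\zeta$ has strictly positive entries;
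\item[\bf(A2)] the matrices $A_\zeta$ have no common proper nonzero invariant subspace in $\R^d$, and their exterior squares have none in $\wedge^2\R^d$.
\end{itemize}
Condition (A2) holds if the Zariski closure of the group generated by the matrices contains $SL(d,\R)$. For $d\le3$ its second half follows from the first. It fails when $\Sk$ consists of one substitution, a case that we do not treat.

Let $\zeta_1,\zeta_2,\dots$ be i.i.d., with a law that charges every element of $\Sk$, and let $\Fk_n$ be the $\sigma$-algebra generated by $\zeta_1,\dots,\zeta_n$. Write $A_n=A_{\zeta_n}$. The substitution $\zeta_{m,n}=\zeta_{m+1}\circ\dots\circ\zeta_n$ has matrix $A_{m,n}=A_n\cdots A_{m+1}$. Let $\lam_1\ge\lam_2\ge\dots$ be the Lyapunov exponents of the products $A_{0,n}$. The words $\zeta_{0,n}(b)$, $b\in\Ak$, are called \emph{$n$-blocks}. Their lengths are the entries of the vector
\[
h_n=A_{0,n}(1,\dots,1)^t.
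\]
Put $H_n=\min_b h_n(b)$ and $q_n=\gcd(h_n(1),\dots,h_n(d))$.

Let $X\subset\Ak^\Z$ consist of the sequences all of whose factors occur in blocks, and let $T$ be the shift. By compactness, for each $n$ every $x\in X$ is a concatenation of $n$-blocks. By (A1), the system $(X,T)$ is almost surely minimal and uniquely ergodic \cite[Theorems 5.2 and 5.7]{BD}. We denote its invariant probability measure by $\mu$.

We write $|\cdot|$ for the sup norm and the associated operator norm, $\|\cdot\|$ for the distance to $\Z$ or $\Z^d$ in this norm, and $\ex(y)=e^{2\pi iy}$. Fix an integer $L\ge2$ that bounds $|A_\zeta|$, $|A_\zeta^{-1}|$ and $|\det A_\zeta|$ for all $\zeta\in\Sk$.

\subsection{The results}
Fix $\alpha\in(0,1]$. Our test functions are the $f:X\to\mathbb C$ for which
\[
\|f\|_\alpha=\sup|f|+\sup_{k\ge1}\,k^\alpha\sup\{|f(x)-f(y)|:\ x_i=y_i\text{ for }|i|<k\}
\]
is finite. They include all locally constant functions and all functions that are H\"older for the usual metric on $\Ak^\Z$. The spectral measure $\sigma_f$ on $\R/\Z$ and the twisted Birkhoff sums of $f$ are given by
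\[
\int\ex(t\om)\,d\sigma_f(\om)=\langle f\circ T^t,f\rangle,\qquad
S_R^x(f,\om)=\sum_{t=0}^{R-1}\ex(-t\om)f(T^tx).
\]

\begin{theorem}\label{th-main}
Assume {\rm(A1)} and {\rm(A2)}. For almost every sequence $(\zeta_n)$ the following are equivalent, where $f$ ranges over the test functions of mean zero.
\begin{itemize}
\item[\bf(i)] $\lam_2>0$, and $q_n=1$ for all $n$.
\item[\bf(ii)] There are $C,\gamma>0$ such that, for all $f$, $x\in X$, $\om\in\R$ and $R\ge1$,
\begin{equation}\label{eq-twist}
|S_R^x(f,\om)|\le C\|f\|_\alpha R^{1-\gamma}.
\end{equation}
\item[\bf(iii)] There are $C,\gamma>0$ such that $\sigma_f([\om-\rho,\om+\rho])\le C\|f\|_\alpha^2\,\rho^\gamma$ for all $f$, $\om$ and $\rho\in(0,\frac12]$.
\item[\bf(iv)] There are $C,\gamma>0$ such that, for all $f$, $g\in L^2(\mu)$ and $R\ge1$,
\[
\frac1R\sum_{t=0}^{R-1}|\langle f\circ T^t,g\rangle|^2\le C\|f\|_\alpha^2\|g\|_2^2\,R^{-\gamma}.
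\]
\end{itemize}
When these hold, $\gamma$ can be chosen to depend only on $\alpha$ and the law of $\zeta_1$.
\end{theorem}

Property (iv) is what we call \emph{polynomial weak mixing}. If $q_n>1$, then $\ex(1/q_n)$ is an eigenvalue (see Section 6). When $\lam_2>0$, these eigenvalues are the only obstruction.

\begin{theorem}\label{th-rat}
Assume {\rm(A1)}, {\rm(A2)} and $\lam_2>0$. There are non-random $\beta,\gamma\in(0,1)$ and an almost surely finite $C$ such that \eqref{eq-twist} holds for all test functions $f$ and all $x\in X$ whenever
\begin{equation}\label{eq-minor}
\|q_n\om\|\ge R^{-\beta}\quad\text{for every $n\ge0$ with }q_n\le R^\beta.
\end{equation}
\end{theorem}

\begin{example}
Let $\Sk$ consist of the two substitutions $1\mapsto12^b$, $2\mapsto1$ with $b\in\{2,4\}$. Their matrices are
$A^{(b)}=\left(\begin{smallmatrix}1&b\\1&0\end{smallmatrix}\right)$, and (A1) is clear. The eigenvectors $(2,1)^t$ and $(1,-1)^t$ of $A^{(2)}$ are not eigenvectors of $A^{(4)}$, so (A2) holds. Both inverse matrices have norm $1$, and $|(A^{(4)})^{-2}|=\frac12$. Hence $|A_{0,n}^{-1}|$ decays exponentially almost surely, and $\lam_2>0$. Finally, $q_n$ divides $\det A_{0,n}$, which is a power of $2$ up to sign, while the entries of $h_n$ are odd. So $q_n=1$, and (ii)--(iv) hold for almost every one of these binary subshifts.
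\end{example}

\section{Products of random substitution matrices}

From now on (A1) and (A2) are assumed. In this section all constants are non-random. Let $\Ck\subset\R^d$ be the set of vectors whose entries are all strictly positive or all strictly negative.

\begin{lemma}\label{lem-cone}
There are $C,c_1>0$ such that, for all $v\ne0$ and $n\ge0$,
\[
\PP(A_{0,n}v\notin\Ck)\le Ce^{-c_1n}\qquad\text{and}\qquad\PP(A_{0,n}^tv\notin\Ck)\le Ce^{-c_1n}.
\]
\end{lemma}

\begin{proof}
Let $P$ be a strictly positive product and $\xi$ its left Perron--Frobenius eigenvector. If $\langle\xi,v\rangle\ne0$, then $P^kv\in\Ck$ for large $k$. By irreducibility, some product moves any given $v\ne0$ out of $\xi^\perp$. So the open sets $A^{-1}\Ck$, with $A$ ranging over all products, cover the unit sphere, and finitely many of them suffice. Each $A_\zeta$ is nonnegative and nonsingular, so it maps $\Ck$ into itself. Hence there is $k$ such that $\inf_{v\ne0}\PP(A_{0,k}v\in\Ck)>0$, and the first bound follows by iteration. The transposed matrices have the same properties, and reversing the order of the factors does not change the law of a product. This gives the second bound.
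\end{proof}

The next lemma controls the landings described in the Introduction. It rests on a spectral gap of the kind that goes back to Kesten \cite{Kes}; compare \cite{FS} for groups of toral automorphisms. Positivity allows a direct proof.

\begin{lemma}\label{lem-hit}
There is an integer $M\ge1$ with the following property. Let $u_0,z_1,\dots,z_n\in\R^d$ be non-random, and suppose that at most $k$ of the $z_j$ are nonzero. Define $u_j=A_ju_{j-1}-z_j$. Then
\[
\PP(u_j\ne0\text{ for }0\le j<n,\ u_n=0)\le2^{1+k-n/M}.
\]
\end{lemma}

\begin{proof}
Let $\pi(A)\varphi=\varphi\circ A^{-1}$ on $\ell^2(\R^d\setminus\{0\})$. We first show that $\EE\,\pi(A_{0,M})$ has norm at most $\frac12$ for some $M$. Let $\varphi,\psi\ge0$ be unit vectors. Split the following sum according to whether $A_{0,m}v\in\Ck$, and apply the Cauchy--Schwarz inequality:
\[
\sum_v\varphi(v)\psi(A_{0,2m}v)\le
\Bigl(\sum_{v:\,A_{0,m}v\notin\Ck}\varphi(v)^2\Bigr)^{1/2}
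+\Bigl(\sum_{w\in A_{m,2m}\Ck}\psi(w)^2\Bigr)^{1/2}.
\]
Given $w$, choose $\xi\ne0$ orthogonal to it. If $w\in A_{m,2m}\Ck$, then $A_{m,2m}^t\xi\notin\Ck$, because two vectors of $\Ck$ are never orthogonal. By Lemma~\ref{lem-cone}, the expectation of the right-hand side is therefore at most $2(Ce^{-c_1m})^{1/2}$. Take $M=2m$ with $m$ large.

Now let $\varphi_j(u)=\PP(u_j=u\text{ and }u_0,\dots,u_j\ne0)$. To pass from $\varphi_{j-1}$ to $\varphi_j$, one applies $\EE\,\pi(A_1)$, translates, and sets the value at $0$ equal to zero. None of these operations increases the $\ell^2$ norm. Over $M$ consecutive steps with $z_j=0$, their composition is $\EE\,\pi(A_{0,M})$. The first $n-1$ steps contain at least $n/M-1-k$ disjoint stretches of this kind, so $\|\varphi_{n-1}\|_2\le2^{1+k-n/M}$. The probability in question equals $\EE\,\varphi_{n-1}(A_n^{-1}z_n)$, which is at most $\|\varphi_{n-1}\|_2$.
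\end{proof}

\begin{lemma}\label{lem-plane}
Suppose that $\lam_2>0$. There are $C>0$ and $c_2\in(0,1)$ such that, for every subspace $\Pi\subset\R^d$ of dimension at most $2$ and every $n$,
\[
\PP\bigl(|A_{0,n}v|<e^{c_2n}|v|\text{ for some }v\in\Pi\bigr)\le Ce^{-c_2n}.
\]
\end{lemma}

\begin{proof}
We may assume that $\dim\Pi=2$ and work with Euclidean norms. Let $\xi$ be a unit bivector of $\Pi$ and put $\psi(A,\Pi)=\log|(\wedge^2A)\xi|-\log|A|$. The smaller singular value of $A|_\Pi$ is at least $e^{\psi(A,\Pi)}$.

For i.i.d.\ products $G_n$ of finitely many invertible matrices acting irreducibly, $n^{-1}\EE\log|G_n\xi|$ converges to the top exponent uniformly over unit vectors $\xi$; see \cite{FK} and \cite[Theorem 4.28]{BQ}. Applied to the exterior squares, this shows that $n^{-1}\EE\,\psi(A_{0,n},\Pi)\to\lam_2$ uniformly in $\Pi$. Choose $m$ such that $\EE\,\psi(A_{0,m},\Pi)\ge1$ for all planes $\Pi$. The variables $\psi_j=\psi(A_{jm,(j+1)m},A_{0,jm}\Pi)$ are uniformly bounded and satisfy $\EE(\psi_j\mid\Fk_{jm})\ge1$. By Azuma's inequality, $\psi_0+\dots+\psi_{k-1}\ge k/2$ outside an event of probability exponentially small in $k$. In that case $A_{0,km}$ expands every vector of $\Pi$ by at least $e^{k/2}$. The lemma follows on taking $k=\lfloor n/m\rfloor$.
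\end{proof}

\section{Twisted sums and matrix Riesz products}

\subsection{Return words}
Call a nonempty word $v$ a \emph{return word in $u$} if $v$, followed by its own first letter, is a factor of $u$. Estimates of Riesz products need enough return words. We show that (A1) and (A2) provide them, using coboundaries as in Host \cite{Host}.

\begin{lemma}\label{lem-return}
There is a composition $\zeta_*$ of elements of $\Sk$, with strictly positive matrix, such that for every $b\in\Ak$ the population vectors of the return words in $\zeta_*(b)$ generate $\Z^d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-cone}, some product $A$ maps every nonzero $w\in\{0,\pm1\}^d$ into $\Ck$. Let $\zeta_*$ have matrix $PA$, where $P$ is a strictly positive product. Then $u=\zeta_*(b)$ contains every letter, and
\begin{equation}\label{eq-two}
|\langle p(u),w\rangle|=|(PAw)(b)|\ge2\quad\text{for all nonzero }w\in\{0,\pm1\}^d.
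\end{equation}
Suppose that a nonzero homomorphism $\chi:\Z^d\to\R/\Z$ vanishes on the population vectors of all return words in $u=u_0\dots u_{n-1}$. Put $y_t=\chi(p(u_0\dots u_{t-1}))$. For $t<n$, the value $y_t$ depends only on the letter $u_t$, say $y_t=g(u_t)$. Choose a letter $a_0$ with $\chi(p(a_0))\ne0$, let $y=g(a_0)$, and define
\[
w(a)=\mathbf 1\{g(a)=y\}-\mathbf 1\{g(a)+\chi(p(a))=y\}.
\]
Then $w(a_0)=1$. On the other hand, the sum
$\langle p(u),w\rangle=\sum_{t<n}(\mathbf 1\{y_t=y\}-\mathbf 1\{y_{t+1}=y\})$
telescopes to $0$ or $\pm1$. This contradicts \eqref{eq-two}.
\end{proof}

Let $r$ be the number of factors in $\zeta_*$. A positive multiple $k$ of $2r$ is \emph{marked} if $\zeta_{k-r,k}=\zeta_{k,k+r}=\zeta_*$. Different multiples are marked independently, with the same positive probability. For marked $k$, positivity gives
\begin{equation}\label{eq-marked}
|h_k|\le L^rH_k,\qquad 2H_k\le H_{k+r}\le|h_{k+r}|\le L^{2r}H_k.
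\end{equation}
Both $H_n$ and $|h_n|=|A_{0,n}|$ are nondecreasing. Almost surely the marked indices have positive density, so the distance from $n$ to the nearest one on either side is $o(n)$. Hence
\begin{equation}\label{eq-growth}
\lam_1>0,\qquad H_n=e^{\lam_1n+o(n)},\qquad|h_n|=e^{\lam_1n+o(n)}.
\end{equation}
In the rest of this section we assume that the sequence $(\zeta_n)$ has these almost sure properties.

\subsection{The product estimate}
The following is a form of the estimate of Bufetov and Solomyak \cite{BS14,BS21}, adapted to our test functions.

\begin{prop}\label{prop-Riesz}
There is a non-random $c_0\in(0,1)$ such that, if $\|f\|_\alpha\le1$ and $m\le n$, then for all $x$, $\om$ and $R$,
\[
|S_R^x(f,\om)|\le R\prod_{\substack{k\ \mathrm{marked}\\ m\le k\le n-r}}\bigl(1-c_0\|\om h_k\|^2\bigr)+4RH_m^{-\alpha/2}+2|h_n|.
\]
\end{prop}

\begin{proof}
For each letter $b$ choose $x^b\in X$ in which $\zeta_{0,m}(b)$ occurs at position $0$, and put $\Phi_m(b)=S^{x^b}_{h_m(b)}(f,\om)$. Another choice of $x^b$ changes this sum by at most
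\begin{equation}\label{eq-choice}
2\sum_{j=1}^{h_m(b)}j^{-\alpha}\le4h_m(b)H_m^{-\alpha/2}.
\end{equation}
For $k\le l$ define a matrix $\mathbf M_{k,l}$ by
\[
\mathbf M_{k,l}(b,c)=\sum_{u:\ uc\text{ is a prefix of }\zeta_{k,l}(b)}\ex\bigl(-\langle p(u),\om h_k\rangle\bigr),
\]
and put $\Phi_k=\mathbf M_{m,k}\Phi_m$. Thus $\Phi_k(b)$ is the twisted sum along $\zeta_{0,k}(b)$, with the chosen values used on its $m$-blocks. We have $\Phi_l=\mathbf M_{k,l}\Phi_k$ and $|\mathbf M_{k,l}(b,c)|\le A_{k,l}(b,c)$. Therefore $\phi_k=\max_b|\Phi_k(b)|/h_k(b)$ is nonincreasing, and $\phi_m\le1$.

Let $k\ge m$ be marked and $b\in\Ak$. By Lemma~\ref{lem-return} there is a return word $v$ in $\zeta_*(b)$ such that $\tau=\langle p(v),\om h_k\rangle$ satisfies $\|\tau\|\ge c'\|\om h_k\|$, where $c'\in(0,1)$ depends only on $\zeta_*$. If $c$ is the first letter of $v$, then two terms of $\mathbf M_{k,k+r}(b,c)$ have a sum of modulus $|1+\ex(\tau)|\le2-\|\tau\|^2$. By \eqref{eq-marked},
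\[
|\Phi_{k+r}(b)|\le\phi_k\bigl(h_{k+r}(b)-\|\tau\|^2h_k(c)\bigr)\le\phi_k\,h_{k+r}(b)\bigl(1-L^{-2r}\|\tau\|^2\bigr).
\]
So $\phi_n$ is at most the product in the statement, with $c_0=L^{-2r}c'^2$. Finally, $x_0\dots x_{R-1}$ consists of complete $n$-blocks and at most $2|h_n|$ other letters. Summing over these blocks and using \eqref{eq-choice} completes the proof.
\end{proof}

We shall apply this with $n=3N$, where
\begin{equation}\label{eq-N}
N=\Bigl\lfloor\frac{\log R}{6\log L}\Bigr\rfloor,\qquad\text{so that}\qquad|h_{3N}|\le R^{1/2}.
\end{equation}

\subsection{The frequency zero}
The power saving for untwisted sums is a standard consequence of positivity.

\begin{lemma}\label{lem-zero}
There is a non-random $\gamma_0>0$ such that, almost surely, $|S_R^x(f,0)|\le C\|f\|_\alpha R^{1-\gamma_0}$ for some $C$, all $f$ of mean zero, and all $x$ and $R$.
\end{lemma}

\begin{proof}
Let $\|f\|_\alpha\le1$, and use the notation of the last proof with $\om=0$, $m=N$ and $n=3N$. The ratios $\Phi_l(b)/h_l(b)$ are convex combinations of the ratios at any earlier level $k$. If $k$ is marked and $l=k+r$, all the weights are at least $L^{-2r}$, so the diameter of the set of ratios is multiplied by at most $1-L^{-2r}$. For large $N$, the diameter at level $3N$ is thus at most $e^{-cN}$, with a non-random $c>0$. If $I$ is one of the ratios at that level, then for all $x$ and all $R'\ge1$,
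\[
|S_{R'}^x(f,0)-R'I|\le R'\bigl(e^{-cN}+4H_N^{-\alpha/2}\bigr)+4|h_{3N}|.
\]
Integrating in $x$ and letting $R'\to\infty$ gives $|I|\le e^{-cN}+4H_N^{-\alpha/2}$. Now take $R'=R$ and use \eqref{eq-growth} and \eqref{eq-N}.
\end{proof}

\section{Power decay when the second exponent is positive}

Throughout this section $\lam_2>0$. Since $h_n$ is an integer vector, we may assume that $\om\in[-\frac12,\frac12)$. Write
\[
\om h_n=K_n+\eps_n,\qquad K_n\in\Z^d,\quad\eps_n\in[-\tfrac12,\tfrac12)^d.
\]
Then $K_0=0$, and
\begin{equation}\label{eq-carry}
K_n=A_nK_{n-1}+z_n,\qquad\eps_n=A_n\eps_{n-1}-z_n,
\end{equation}
where $z_n\in\Z^d$ and $|z_n|\le L$. Put $\delta=1/(2L)$, and call $n$ \emph{resonant} for $\om$ if $|\eps_n|<\delta$. If $n-1$ is resonant, then $|z_n|<1$, so $z_n=0$.

The key proposition says that a single late non-resonant index forces linearly many.

\begin{prop}\label{prop-key}
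There is a non-random $\eta>0$ such that, almost surely, the following holds for all large $N$ and all $\om$. If $N$ is non-resonant for $\om$, then at least $\eta N$ indices in $[0,2N]$ are non-resonant for $\om$.
\end{prop}

Here and below, the threshold for ``large $N$'' depends on $(\zeta_n)$ but not on $\om$. We postpone the proof and first deduce the upper bounds.

\begin{corollary}\label{cor-alt}
There is a non-random $\eta_1\in(0,1)$ such that, almost surely, for all large $N$ every $\om$ satisfies one of the following:
\begin{itemize}
\item[\bf(a)] at least $\eta_1N$ indices in $[0,2N]$ are non-resonant;
\item[\bf(b)] for some $a$, we have $q_a\le e^{c_2N/8}$ and $\|q_a\om\|\le e^{-c_2N/4}$.
\end{itemize}
\end{corollary}

\begin{proof}
Fix $\theta\in(0,\frac12)$ with $d\theta\log L\le c_2/4$, and let $a=\lfloor\theta N\rfloor$. If some index in $[a,N]$ is non-resonant, Proposition~\ref{prop-key} gives (a).

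Otherwise $\eps_N=A_{a,N}\eps_a$. The vector $\eps_a$ lies in the span of $h_a$ and $K_a$, and $|K_a|\le L^a$. Apply Lemma~\ref{lem-plane}, conditionally on $\Fk_a$, to the span of $h_a$ and $K$ for each $K\in\Z^d$ with $|K|\le L^a$. The total probability of failure is at most $C(3L^a)^de^{-c_2N/2}$, which is summable in $N$. So almost surely, for large $N$, we have $|\eps_a|\le e^{-c_2N/2}$.

The fractions $K_a(b)/h_a(b)$, $b\in\Ak$, are then within $e^{-c_2N/2}$ of $\om$. Their denominators are at most $L^a\le e^{c_2N/8}$, so they are all equal. The reduced denominator of their common value divides every $h_a(b)$, and hence divides $q_a$. This gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rat}]
Let $\beta=c_2/(48\log L)$ and define $N$ by \eqref{eq-N}. We may assume that $R$ is large. Then $e^{c_2N/8}\le R^\beta$ and $e^{-c_2N/4}<R^{-\beta}$, so \eqref{eq-minor} rules out (b), and (a) holds.

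Consecutive marked indices $k<k'$ determine a gap $[k,k')$. By the strong law of large numbers there is a non-random $G$ such that, almost surely for large $N$, all but $\eta_1N/4$ indices in $[0,2N]$ lie in gaps of length at most $G$. Put $m=\lfloor\eta_1N/4\rfloor$. For large $N$, at least $\eta_1N/3$ non-resonant indices in $[0,2N]$ lie in such gaps with left endpoint $k\ge m$. If one of these gaps contains a non-resonant index, then $\|\om h_k\|\ge\delta L^{-G}$, because $\|\om h_{j+1}\|\le L\|\om h_j\|$ for all $j$. So this lower bound holds for at least $\eta_1N/(3G)$ marked indices $k\in[m,2N]$. Proposition~\ref{prop-Riesz} with $n=3N$ gives, for $\|f\|_\alpha\le1$,
\[
|S_R^x(f,\om)|\le R\bigl(1-c_0\delta^2L^{-2G}\bigr)^{\eta_1N/(3G)}+4RH_m^{-\alpha/2}+2R^{1/2}.
\]
By \eqref{eq-growth} and \eqref{eq-N}, this is at most $CR^{1-\gamma}$ with a non-random $\gamma>0$.
\end{proof}

\begin{proof}[Proof of {\rm(i)$\Rightarrow$(ii)} in Theorem~\ref{th-main}]
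Since $q_n=1$ for all $n$, Theorem~\ref{th-rat} covers the range $\|\om\|\ge R^{-\beta}$. If $\|\om\|<R^{-\beta}$, divide $[0,R)$ into intervals of length $R'=\lceil R^{\beta/2}\rceil$ and a shorter remainder. On each interval, $\ex(-t\om)$ varies by at most $2\pi R'R^{-\beta}$. Lemma~\ref{lem-zero} therefore gives
\[
|S_R^x(f,\om)|\le C\|f\|_\alpha\bigl(R(R')^{-\gamma_0}+R^{1-\beta}R'+R'\bigr),
\]
which is again a power saving.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
\textbf{Step 1: counting.} Call $\om$ \emph{bad} if $N$ is non-resonant for $\om$ and the set $\Gamma$ of non-resonant indices in $[0,2N]$ has fewer than $\eta N$ elements. The \emph{record} of a bad $\om$ is $(\Gamma,z_1,\dots,z_{2N})$. Since $z_n=0$ unless $n-1\in\Gamma$, the number of possible records is at most
\begin{equation}\label{eq-count}
\sum_{k<\eta N}\binom{2N+1}{k}(2L+1)^{dk}\le e^{\rho(\eta)N}
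\end{equation}
for large $N$, where $\rho(\eta)\to0$ as $\eta\to0$.

Fix a record, and let $E$ be the event that some bad $\om$ has this record. The vectors $z_n$ are now non-random. Define $K_n$ by $K_0=0$ and the first formula in \eqref{eq-carry}. Then $K_n$ is $\Fk_n$-measurable, and it agrees with the vector $K_n$ of any $\om$ that has the given record. We shall show that $\PP(E)$ is exponentially small.

\smallskip
\textbf{Step 2: three unlikely events.} A \emph{run} is a maximal interval $\{a,\dots,a+\ell\}$ of integers in $(N,2N]\setminus\Gamma$. Since $N\in\Gamma$, every run has $a-1\in\Gamma$. Also $a>\ell$. Fix $\kappa\in(0,\frac12)$ such that
\begin{equation}\label{eq-kappa}
6\kappa\log L\le c_2/2\qquad\text{and}\qquad2d\kappa\log L\le c_1/2.
\end{equation}
Consider a run with $\ell\ge\ell_0$, where $\ell_0$ is a large constant that does not depend on $\eta$. Put
\[
i=\lfloor\kappa\ell\rfloor,\qquad j=\lfloor\kappa^2\ell\rfloor,\qquad m=a-j,\qquad\Delta=L^je^{-c_2\ell}.
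\]
For $\ell_0$ large we have $j\ge1$, $m-i\ge a-\ell$, and
\begin{equation}\label{eq-Delta}
\Delta<\delta,\qquad16L^{4j+i}\Delta<1.
\end{equation}
Let $U$ be the set of $u\in\Q^d$ such that $|u|\le1$, the entries of $u$ have a common denominator at most $L^j$, and $K_m+u$ is within $\Delta$ of the line $\R h_m$. This set is $\Fk_m$-measurable. Define the following events.
\begin{itemize}
\item[$E_1$:] Some $v$ in the span of $h_a$ and $K_a$ satisfies $|A_{a,a+\ell}v|<e^{c_2\ell}|v|$.
\item[$E_2$:] Some $\xi\in\Z^d$ with $0<|\xi|\le2L^{2j}$ satisfies $A_{m-i,m}^t\xi\notin\Ck$.
\item[$E_3$:] The set $U$ has exactly one element $u_m$, and the sequence $u_n=A_nu_{n-1}-z_n$ that starts from it vanishes for the first time at $n=a$.
\end{itemize}
All three are $\Fk_{a+\ell}$-measurable. Let $k$ be the number of $n\in(m,a]$ with $z_n\ne0$. By Lemmas~\ref{lem-plane}, \ref{lem-cone} and~\ref{lem-hit} respectively,
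\[
\PP(E_1\cup E_2\cup E_3\mid\Fk_{a-\ell})\le Ce^{-c_2\ell}+C(5L^{2j})^de^{-c_1i}+2^{1+k-j/M}.
\]
By \eqref{eq-kappa}, there is $c_3>0$, independent of $\eta$, such that for $\ell_0$ large
\begin{equation}\label{eq-run}
\PP(E_1\cup E_2\cup E_3\mid\Fk_{a-\ell})\le2^ke^{-c_3\ell}.
\end{equation}

\smallskip
\textbf{Step 3: $E\subset E_1\cup E_2\cup E_3$.} Suppose that $\om$ has the given record and that neither $E_1$ nor $E_2$ occurs. Along the run we have $\eps_{a+\ell}=A_{a,a+\ell}\eps_a$, and $\eps_a=\om h_a-K_a$. Since $E_1$ fails, $|\eps_a|\le e^{-c_2\ell}$. For $m\le n\le a$ put
\[
u_n=\eps_n-A_{n,a}^{-1}\eps_a=A_{n,a}^{-1}K_a-K_n.
\]
By \eqref{eq-carry}, $u_n=A_nu_{n-1}-z_n$. The first expression shows that $|u_n-\eps_n|\le\Delta$. Hence $|u_n|<1$, and $K_m+u_m$ is within $\Delta$ of $\om h_m$. The second shows that $(\det A_{m,a})u_m\in\Z^d$. Thus $u_m\in U$.

Clearly $u_a=0$. We have $u_{a-1}\ne0$, because $|\eps_{a-1}|\ge\delta>\Delta$. If $u_n=0$ for some $n<a$, then $u_{n+1}=-z_{n+1}$ is an integer vector of norm less than $1$, so it vanishes too. It follows that the first zero is at $n=a$.

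It remains to check that $U$ has no other element. Suppose that $u\ne u'$ both lie in $U$. Multiplying $u-u'$ by the two denominators gives a vector $w\in\Z^d$ with
\[
0<|w|\le2L^{2j},\qquad w=sh_m+y,\qquad s\in\R,\quad|y|\le2L^{2j}\Delta\le\tfrac12.
\]
In particular $|s|\,|h_m|\ge\frac12$. There is a nonzero integer vector $\xi$ orthogonal to $w$, with at most two nonzero entries and with $|\xi|\le|w|$. Since $E_2$ fails, the entries of $A_{m-i,m}^t\xi$ are nonzero integers of one sign. Hence
\[
|\langle\xi,h_m\rangle|=|\langle A_{m-i,m}^t\xi,h_{m-i}\rangle|\ge|h_{m-i}|\ge L^{-i}|h_m|.
\]
It follows that $\frac12L^{-i}\le|s\langle\xi,h_m\rangle|=|\langle\xi,y\rangle|\le8L^{4j}\Delta$, which contradicts \eqref{eq-Delta}. So $E_3$ occurs.

\smallskip
\textbf{Step 4: combining the runs.} There are fewer than $\eta N$ runs. If $\eta(\ell_0+1)\le\frac12$, the runs with $\ell\ge\ell_0$ contain at least $N/2$ indices in total. Apply the Vitali covering lemma to the corresponding intervals $[a-\ell,a+\ell]$. We obtain a disjoint subfamily such that the intervals $[a-3\ell,a+3\ell]$ cover all these indices. The sum of $\ell$ over this subfamily is at least $N/14$, and the sum of $k$ is less than $\eta N$. The subfamily depends only on the record. So we can apply Step 3 and \eqref{eq-run} to its members one after another, and obtain
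\[
\PP(E)\le2^{\eta N}e^{-c_3N/14}.
\]
Choose $\eta$ so small that also $\rho(\eta)+\eta\log2<c_3/28$. By \eqref{eq-count}, the probability that a bad $\om$ exists is at most $e^{-c_3N/28}$ for large $N$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Obstructions to polynomial weak mixing}

By Lemma~\ref{lem-equiv} in the Appendix, each of (iii) and (iv) is equivalent to the existence of $C,\gamma>0$ such that
\begin{equation}\label{eq-L2}
\|S_R(f,\om)\|_2\le C\|f\|_\alpha R^{1-\gamma}
\end{equation}
for all $f$ of mean zero and all $\om$ and $R$. Here the $L^2(\mu)$ norm is taken in the variable $x$. Clearly (ii) implies \eqref{eq-L2}. To finish the proof of Theorem~\ref{th-main}, we show that almost surely \eqref{eq-L2} fails if (i) does.

\begin{lemma}\label{lem-sep}
Let $n$ be marked and let $w$ be a word of length at least $2|h_{n+r}|$. Then distinct occurrences of $w$ in a point of $X$ are more than $H_n$ apart. In particular, $X$ almost surely has no periodic points.
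\end{lemma}

\begin{proof}
Otherwise $w$ has a period at most $H_n$. It contains a complete block $W=\zeta_{0,n}(\zeta_*(b))$, whose least period $s$ is also at most $H_n$. The prefix of $W$ of length $s$ is not a proper power, so its cyclic shifts are distinct. Hence two occurrences in $W$ of the same $n$-block start at positions that are congruent modulo $s$. For every return word $v$ in $\zeta_*(b)$, the vector $A_{0,n}^t\,p(v)=p(\zeta_{0,n}(v))$ is therefore a multiple of the population vector of that prefix. This contradicts Lemma~\ref{lem-return}, since $A_{0,n}$ is nonsingular and $d\ge2$.
\end{proof}

\subsection{A common divisor}
We use the recognizability theorem of Berth\'e, Steiner, Thuswaldner and Yassawi \cite[Theorem 4.6]{BSTY}. It states that, if the matrices are nonsingular and $X$ has no periodic points, then every $x\in X$ has a unique representation $x=T^k\zeta_{0,n}(x')$ with $0\le k<h_n(x'_0)$ and with $x'$ in the subshift generated by $\zeta_{n+1},\zeta_{n+2},\dots$. The function $x\mapsto\ex(k/q_n)$ is then a continuous eigenfunction with eigenvalue $\ex(1/q_n)$. If $q_n>1$, it has mean zero, so it is not orthogonal to some locally constant $f$ of mean zero. The measure $\sigma_f$ then has an atom, and (iii) fails.

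\subsection{A nonpositive second exponent}
The next statement is an analogue of the lower bound in \cite{AFS} for interval exchanges of rotation class. We use Dirichlet's theorem to construct an approximate eigenvalue, and the Fej\'er kernel to show that a cylinder detects one of its multiples.

\begin{prop}
If $\lam_2\le0$, then almost surely \eqref{eq-L2} fails for all $C,\gamma>0$.
\end{prop}

\begin{proof}
Besides \eqref{eq-growth}, we use the almost sure bound
\begin{equation}\label{eq-wedge}
|{\wedge^2A_{m,k}}|\le e^{(\lam_1+\lam_2)(k-m)+o(N)}\quad\text{uniformly for }m\le k\le N.
\end{equation}
It follows from submultiplicativity and the strong law of large numbers, applied to consecutive products of a large fixed length.

Given $\gamma$, fix an integer $B>2+2/\gamma$. Let $n\to\infty$ through the marked indices, and put $N=Bn$ and $R=H_N$. Let $m$ be the least index with $H_m\ge2|h_{n+r}|$. By \eqref{eq-growth}, $m=n+o(n)$.

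\smallskip
\textbf{Step 1: the frequency.} Let $Q=\lfloor e^{\lam_1n/(2d)}\rfloor$. By Dirichlet's theorem there is an integer $t_0\in[1,Q^d]$ such that $\om_0=t_0/|h_m|$ satisfies
\[
\om_0h_m=K+y,\qquad K\in\Z^d,\quad|y|\le1/Q.
\]
For $m\le k\le N$ write $A_{m,k}y=s_kh_k+y_k$, where $s_k\in\R$ and $y_k(1)=0$. The numbers $y_k(b)h_k(1)$, $b\ne1$, are up to sign coordinates of the bivector $y_k\wedge h_k=(\wedge^2A_{m,k})(y\wedge h_m)$. Since $\lam_2\le0$, the bounds \eqref{eq-growth} and \eqref{eq-wedge} give $|y_k|\le e^{o(n)}/Q$. Next,
\[
(s_{k+1}-s_k)h_{k+1}=A_{k+1}y_k-y_{k+1},
\]
so $|s_N-s_k|\,|h_k|\le e^{o(n)}/Q$. Put $\om=\om_0-s_N$. Then $\om h_k=A_{m,k}K+y_k+(s_k-s_N)h_k$. Since also $s_m=y(1)/h_m(1)$, we obtain
\begin{equation}\label{eq-approx}
\|\om h_k\|\le e^{o(n)}/Q\quad(m\le k\le N),\qquad\om=\frac{t_0+o(1)}{|h_m|}.
\end{equation}

\smallskip
\textbf{Step 2: the cylinder.} Let $w$ be the prefix of $\zeta_{0,m}(1)$ of length $2|h_{n+r}|$, and let $\mathbf 1_w$ be the indicator of the set of points in which $w$ occurs at position $0$. Fix $x\in X$, and let $V$ be the number of occurrences of $w$ in $x$ that start in $[0,R)$. If $m'$ is the first marked index after $m$, then every $(m'+r)$-block contains $w$. Hence $V\ge Re^{-\lam_1n-o(n)}$, uniformly in $x$.

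Decompose $x$ into $N$-blocks, and these into $m$-blocks. Since $|w|\le H_m$, an occurrence of $w$ is contained in the $m$-block where it starts and the next one. By Lemma~\ref{lem-sep}, its offset from the start of the former block takes at most
\[
I=d^2\lceil|h_m|/H_n\rceil=e^{o(n)}
\]
values. The interval $[0,R)$ meets at most two $N$-blocks. The distance from the start of the first one to the start of any $m$-block inside them is a sum of at most $LN+1$ numbers $h_k(b)$ with $m\le k\le N$. By \eqref{eq-approx}, the numbers $\om t\bmod1$, where $t$ runs over the $V$ occurrences, therefore lie in $I$ arcs of length $e^{o(n)}/Q$.

Put $J=8I$. For large $n$ these arcs are shorter than $1/(2J)$. The Fej\'er kernel $F_J$ is nonnegative, and it is at least $4J/\pi^2$ on $[-\frac1{2J},\frac1{2J}]$. At least $V^2/I$ ordered pairs of occurrences $(t,t')$ belong to a common arc. Consequently
\[
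V^2+2\sum_{j=1}^{J-1}|S_R^x(\mathbf 1_w,j\om)|^2\ge\sum_{t,t'}F_J(\om(t-t'))\ge\frac{4J}{\pi^2}\,\frac{V^2}{I}\ge3V^2.
\]
Integrating in $x$, we find $j\in[1,J)$ with $\|S_R(\mathbf 1_w,j\om)\|_2\ge Re^{-\lam_1n-o(n)}$.

By \eqref{eq-approx} we have $1/(2|h_m|)\le j\om\le\frac12$ for large $n$. The twisted sum of the constant function $1$ at $j\om$ is thus at most $|h_m|$ in modulus. This is negligible, because $R=e^{B\lam_1n+o(n)}$ and $B>2$. So the same lower bound holds for $f=\mathbf 1_w-\int\mathbf 1_w\,d\mu$. Since $\|f\|_\alpha\le2|w|=e^{\lam_1n+o(n)}$, inequality \eqref{eq-L2} would imply $\gamma B\le2$, a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{th-main}.

\section{Appendix}

The following equivalences are standard; the use of the Fej\'er kernel goes back at least to Hof \cite{Hof}.

\begin{lemma}\label{lem-equiv}
Each of properties {\rm(iii)} and {\rm(iv)} in Theorem~\ref{th-main} is equivalent to \eqref{eq-L2}. In each implication, the new exponent depends only on the given one.
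\end{lemma}

\begin{proof}
Let $F_R(y)=\sum_{|t|<R}(1-|t|/R)\ex(ty)=R^{-1}\sin^2(\pi Ry)/\sin^2(\pi y)$. By the spectral theorem,
\[
\|S_R(f,\om)\|_2^2=R\int F_R(\om-y)\,d\sigma_f(y).
\]
We have $F_R(y)\ge4R/\pi^2$ for $|y|\le1/(2R)$. Taking $R=\lfloor1/(2\rho)\rfloor$ shows that \eqref{eq-L2} implies (iii). Conversely, $RF_R(y)\le\min(R^2,\|y\|^{-2})$, so
\[
\|S_R(f,\om)\|_2^2\le R^2\sigma_f([\om-\rho,\om+\rho])+\rho^{-2}\|f\|_2^2.
\]
Taking $\rho=\frac12R^{-1/2}$ shows that (iii) implies \eqref{eq-L2}.

Given $g$, write $\langle f\circ T^t,g\rangle=\int\ex(ty)\varphi(y)\,d\sigma_f(y)$, where $\int|\varphi|^2d\sigma_f\le\|g\|_2^2$. Then
\begin{align*}
\frac1R\sum_{t=0}^{R-1}|\langle f\circ T^t,g\rangle|^2
&\le\frac2R\iint F_{2R}(y-y')\,|\varphi(y)\varphi(y')|\,d\sigma_f(y)\,d\sigma_f(y')\\
&\le R^{-2}\|g\|_2^2\,\sup_\om\|S_{2R}(f,\om)\|_2^2,
\end{align*}
so \eqref{eq-L2} implies (iv). Finally, $\|S_R(f,\om)\|_2^2\le2R\sum_{t=0}^{R-1}|\langle f\circ T^t,f\rangle|$, and the Cauchy--Schwarz inequality shows that (iv) implies \eqref{eq-L2}.
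\end{proof}

\end{document}
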